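\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\RTL}{\R\times\T_L}
\newcommand{\Mcs}{\mathcal{M}_{cs}(c)}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A short construction of center stable manifolds for line solitary
waves of the Zakharov--Kuznetsov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Yamazaki's theorem that an unstable line solitary
wave of the Zakharov--Kuznetsov equation on $\RTL$ with noncritical speed has
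a $C^1$ center stable manifold in the energy space, on which it is orbitally
stable. The nonlinear equation enters only through its symmetry, its two
conservation laws and the smoothness of its flow map. Brouwer's theorem
produces solutions that stay near the solitary wave, and one cone estimate
shows that their initial data form a $C^1$ graph. The proof needs no localized
equation, mobile distance, graph transform or space-time estimate beyond the
well-posedness theorem of Molinet and Pilod.
\end{abstract}

\section{Introduction}

This paper concerns real solutions of the Zakharov--Kuznetsov equation on a
cylinder,
\begin{equation}\label{ZK}
u_t+\partial_x(\Delta u+u^2)=0,\qquad (t,x,y)\in\R\times\RTL,
\end{equation}
where $\T_L=\R/2\pi L\Z$ and $L>0$. Two conserved quantities are the mass and
the energy,
\[
M(u)=\int_{\RTL}u^2\,dxdy,\qquad
E(u)=\int_{\RTL}\Bigl(\frac12|\nabla u|^2-\frac13u^3\Bigr)dxdy.
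\]
The equation was proposed in \cite{ZK} as a model for ion-acoustic waves in a
magnetized plasma. Its Cauchy problem on the cylinder was studied in $H^s$,
$s>3/2$, by Linares, Pastor and Saut \cite{LPS}. Molinet and Pilod \cite{MP}
proved global well-posedness in $H^1(\RTL)$. We write $U(t)$ for their flow.

For $c>0$ the Korteweg--de Vries soliton
\[
Q_c(x-ct),\qquad Q_c(x)=\frac{3c}{2}\cosh^{-2}\Bigl(\frac{\sqrt c\,x}{2}\Bigr),
\]
is a solution of \eqref{ZK} independent of $y$, called a line solitary wave.
It is orbitally stable under perturbations independent of $y$ \cite{Be}, but
transverse perturbations can destabilize it, as Rousset and Tzvetkov showed
\cite{RT}. Yamazaki \cite{Y1} found the exact threshold on $\RTL$: the wave is
stable if $c\le 4/(5L^2)$ and unstable otherwise.

Near an unstable solitary wave, one expects the data of the solutions that do
not escape to form a manifold of finite codimension. Bates and Jones \cite{BJ}
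constructed such center stable manifolds for the radial Klein--Gordon
equation, and Schlag \cite{S} for the cubic Schr\"odinger equation. When the
wave can move, a construction in the energy space meets an obstacle:
translation is not Lipschitz continuous with respect to the shift, so the
equation in a frame following the wave loses a derivative. Nakanishi and
Schlag \cite{NS} overcame this with their mobile distance. Jin, Lin and Zeng
\cite{JLZ} treated the supercritical generalized Korteweg--de Vries equations
by introducing bundle coordinates and proving smoothing estimates in them. For
\eqref{ZK}, Yamazaki \cite{Y2} solved a localized modulation system in
Bourgain spaces, ran a graph transform in a modified mobile distance, and
obtained $C^1$ regularity by the method of \cite{KNS}.

Our purpose is to prove the main theorem of \cite{Y2} without this machinery.
Put $(\tau_qu)(x,y)=u(x-q,y)$ and
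\[
S(c)=\{\tau_qQ_c:q\in\R\},\quad
d(u)=\inf_{q\in\R}\norm{u-\tau_qQ_c}_{H^1},\quad
N_c(\varepsilon)=\{u:d(u)<\varepsilon\}.
\]
In the frame of speed $c$, the linearization of \eqref{ZK} at $Q_c$ is
$h_t=\partial_x\LL_ch$, where $\LL_c=-\Delta+c-2Q_c$.

\begin{theorem}[{\cite[Theorem 1.1]{Y2}}]\label{thm-main}
Let $c>4/(5L^2)$. Assume that $\sqrt{5c}\,L/2$ is not an integer, and let
$n_0$ be its integer part. Then $S(c)$ is contained in an embedded $C^1$
submanifold $\Mcs$ of $H^1(\RTL)$ for which the following hold.
\begin{enumerate}
\item $\Mcs$ has codimension $2n_0$. This is also the dimension of the
unstable space of $\partial_x\LL_c$, that is, of the sum of its eigenspaces
for eigenvalues with positive real part.
\item $\tau_qU(t)\Mcs\subset\Mcs$ for all $q\in\R$ and $t\ge0$.
\item At $Q_c$, the manifold $\Mcs$ is normal to the unstable space.
\item There is $C>0$ such that $d(U(t)u)\le Cd(u)$ for all $u\in\Mcs$ and
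$t\ge0$. In particular, for all $\varepsilon>0$ and $t\ge 0$,
\[
U(t)\bigl(\Mcs\cap N_c(\varepsilon/C)\bigr)\subset\Mcs\cap N_c(\varepsilon).
\]
\item For some $\varepsilon_0>0$, every solution starting in
$N_c(\varepsilon_0)\setminus\Mcs$ leaves $N_c(\varepsilon_0)$ at a positive
time.
\end{enumerate}
\end{theorem}

\begin{remark}
Statement (iii) has the same meaning as in \cite[Section 5]{Y2}: the tangent
space at $Q_c$ is the invariant complement $Y$ of the unstable space, defined
in \eqref{def-l} below. In \cite{Y2} this space is called $P_{\le0}H^1$. It is
the orthogonal complement of the unstable space for the linearized energy norm
used there.
\end{remark}

\begin{remark}
By (iv) and (v), our manifold agrees with that of \cite{Y2} in a small tube
$N_c(\varepsilon)$. The critical speeds excluded in Theorem \ref{thm-main} are
the subject of the later paper \cite{Y3} and are not considered here.
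\end{remark}

The proof studies the set $W$ of data whose solutions remain in a small tube
around $S(c)$. We use the map $\Phi=\tau_{-cT}U(T)$ for one large $T$. Since
the shift $cT$ does not depend on the solution, $\Phi$ is smooth. Modulation
serves only to define the unstable and stable coordinates
$\Lambda_\pm(u)\in\R^{2n_0}$, which are smooth and translation invariant.

The main observation concerns the cone condition
\[
\norm{u-u'}_{H^1}\le|\Lambda_+(u)-\Lambda_+(u')|.
\]
The right side is small everywhere in the tube. Hence two points satisfying
this condition are close to each other, and \emph{one and the same}
translation brings both near $Q_c$, where the mean value inequality applies to
$\Phi$. We never compare two different translates of a rough function, and so
no derivative is lost. The resulting cone estimate gives both the graph
property of $W$ and its $C^1$ regularity. Existence and stability come
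together from Brouwer's theorem and the conservation laws.

The individual tools are known. Passing to a time-$T$ map is standard in
invariant manifold theory \cite{BLZ,CHT}. Invariant cones are combined with a
topological existence argument in \cite{Mc,BJ,CZ}, and C\^ote, Martel and
Merle \cite{CMM} use Brouwer's theorem to choose the unstable modes of
solitons. Kowalczyk, Martel and Mu\~noz \cite[Theorem 2]{KMM} describe the
trapped set directly as a Lipschitz graph for even solutions of a
Klein--Gordon equation, where translations are absent. Control of the neutral
directions by the energy is used in \cite{BJ,NS,JLZ,Y2}, and the smoothness of
the finite-dimensional coordinates also underlies \cite{JLZ}. Our contribution
is to combine these tools so that the only result quoted about \eqref{ZK} is
the well-posedness theorem that defines $U(t)$.

Section 2 contains the spectral facts and the energy estimate. The cone
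estimate is proved in Section 3. In Section 4 we show that $W$ is a Lipschitz
graph near $Q_c$. In Section 5 we show that this graph is $C^1$ and complete
the proof of Theorem \ref{thm-main}.

\section{Preliminaries}

Fix $c$ and $n_0$ as in Theorem \ref{thm-main}, put $m=2n_0$, and drop the
subscript from $Q_c$, $\LL_c$ and $N_c$. We write $H$ for the real space
$H^1(\RTL)$ and $\norm{\cdot}$ for its norm. The $L^2$ pairing is
$(\cdot,\cdot)$, and $|\cdot|$ is the Euclidean norm. Let $Q'=\partial_xQ$ and
$\dot Q=\partial_cQ_c$. From $-Q''+cQ-Q^2=0$ and $M(Q_c)=c^{3/2}M(Q_1)$ we get
\begin{equation}\label{Q-id}
\LL Q'=0,\qquad \LL\dot Q=-Q,\qquad (\dot Q,Q)>0,\qquad (Q',Q)=0.
\end{equation}

The operator $\mathcal L=-\partial_x^2+c-2Q$ on $L^2(\R)$ has essential
spectrum $[c,\infty)$ and satisfies $\mathcal LQ^{3/2}=-\frac{5c}4Q^{3/2}$ and
$\mathcal LQ'=0$. By Sturm's theorem, $-5c/4$ and $0$ are its two lowest
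eigenvalues, and they are simple. On the $k$-th Fourier mode in $y$, $\LL$
acts as $\mathcal L+k^2/L^2$, and by assumption
\[
n_0^2/L^2<5c/4<(n_0+1)^2/L^2.
\]
Thus $(\LL v,v)>0$ for every nonzero $v\in H$ that is $L^2$-orthogonal to the
$m+2$ functions $Q'$, $Q^{3/2}$, $Q^{3/2}\cos(ky/L)$, $Q^{3/2}\sin(ky/L)$,
$1\le k\le n_0$. Consequently,
\begin{equation}\label{index}
\text{a subspace of $H$ on which $(\LL v,v)\le0$ has dimension at most $m+2$.}
\end{equation}

The next lemma was proved in \cite{Y1} with the Evans function. We include a
direct proof by the familiar reduction to a scalar equation. See \cite{SS,LZ}
for general results of this kind.

\begin{lemma}\label{lem-eigen}
If $0<a<5c/4$, there are $\lambda>0$ and a real nonzero $f\in H^\infty(\R)$
with $\partial_x(\mathcal L+a)f=\lambda f$.
\end{lemma}

\begin{proof}
Here all pairings are on $\R$. Let $b=5c/4$, let $\varphi$ be $Q^{3/2}$
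normalized in $L^2(\R)$, and set $P=\mathcal L+a+b(\cdot,\varphi)\varphi$. Then
$P\ge a$ and $P\varphi=a\varphi$. So $P:H^{s+2}\to H^s$ is an isomorphism, and
$[f,g]=(Pf,g)$ is an equivalent inner product on $H^1(\R)$. The operator
$\mathcal K=\partial_xP$ with domain $H^4$ is injective and skew-symmetric for
this inner product. It is skew-adjoint: if $g,g^*\in H^1$ and
$[\mathcal Kf,g]=[f,g^*]$ for all $f\in H^4$, then $-\partial_xPg=g^*$, whence
$g\in H^4$.

For $\lambda>0$ put $f_\lambda=(\mathcal K-\lambda)^{-1}\mathcal K\varphi$,
a real function. Since $\mathcal K\varphi=a\varphi'$,
\[
\partial_x(\mathcal L+a)f_\lambda
=\lambda f_\lambda+\bigl(a-b(f_\lambda,\varphi)\bigr)\varphi'.
\]
By the spectral theorem, there is a probability measure $\nu$ on $\R$ with
$\nu(\{0\})=0$ such that
\[
(f_\lambda,\varphi)=\frac{[f_\lambda,\varphi]}{[\varphi,\varphi]}
=\operatorname{Re}\int\frac{is}{is-\lambda}\,d\nu(s)
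=\int\frac{s^2}{s^2+\lambda^2}\,d\nu(s).
\]
This is continuous in $\lambda$, with limits $1$ at $0$ and $0$ at $\infty$.
So it equals $a/b$ for some $\lambda>0$. Then $f_\lambda$ is a nonzero
eigenfunction, and the equation shows that it lies in $H^\infty$.
\end{proof}

Apply the lemma with $a=k^2/L^2$, $1\le k\le n_0$, and multiply each
eigenfunction by $\cos(ky/L)$ and by $\sin(ky/L)$. This gives linearly
independent functions $F_1^+,\dots,F_m^+\in H^\infty$ with mean zero in $y$.
With $F_j^-(x,y)=F_j^+(-x,y)$ we have
\[
\partial_x\LL F_j^\pm=\pm\lambda_jF_j^\pm,\qquad\lambda_j>0.
\]
Let $\Gamma=\operatorname{diag}(\lambda_1,\dots,\lambda_m)$ and, as in
\cite{Y2}, define
\begin{equation}\label{def-l}
X_\pm=\operatorname{span}\{F_j^\pm\},\qquad
\ell_\pm v=\bigl((v,\LL F_j^\mp)\bigr)_{j=1}^m\in\R^m,\qquad
Y=\{v\in H:\ell_+v=0\}.
\end{equation}
Integration by parts gives
\begin{equation}\label{l-id}
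\ell_\pm(\partial_x\LL v)=\pm\Gamma\ell_\pm v,\qquad(\partial_x\LL v,Q)=0
\qquad(v\in H).
\end{equation}
Taking $v=F_j^\mp$ yields $(\Gamma+\lambda_j)\ell_\pm F_j^\mp=0$. So
$\ell_\pm$ vanishes on $X_\mp$; equivalently, the form $(\LL\cdot,\cdot)$
vanishes on $X_+$ and on $X_-$. Both maps $\ell_\pm$ also vanish on functions
independent of $y$.

\begin{lemma}\label{lem-split}
\begin{enumerate}
\item $\ell_+:X_+\to\R^m$ is an isomorphism, and so $H=Y\oplus X_+$.
\item There is $\kappa>0$ such that, for all $v\in H$ with $(v,Q')=0$,
\begin{equation}\label{coercive}
\kappa\norm v^2\le(\LL v,v)
+\kappa^{-1}\bigl(|\ell_+v|^2+|\ell_-v|^2+(v,Q)^2\bigr).
\end{equation}
\item The unstable space of $\partial_x\LL$ is the complexification of $X_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
All three statements follow from the implication
\begin{equation}\label{positive}
\ell_+v=\ell_-v=0,\quad(v,Q)=0,\quad(\LL v,v)\le0
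\quad\Longrightarrow\quad v\in\R Q',
\end{equation}
which we prove by the usual dimension count (compare \cite[Section 2]{Y2}).
The spaces $V_\pm=X_\pm\oplus\operatorname{span}\{Q',\dot Q\}$ have dimension
$m+2$. By \eqref{Q-id} and the preceding remarks, the form is nonpositive on
each of them. A function $v$ as in \eqref{positive} is orthogonal to $V_\pm$
for the form, so the form is nonpositive on $V_\pm+\R v$. By \eqref{index},
$v\in V_+\cap V_-=\operatorname{span}\{Q',\dot Q\}$. Now $(v,Q)=0$ gives
$v\in\R Q'$.

(i) If $v\in X_+$ and $\ell_+v=0$, then \eqref{positive} applies and
$v\in X_+\cap\R Q'=\{0\}$.

(ii) Suppose that \eqref{coercive} fails for $\kappa=1/n$ and $v=v_n$, where
$\norm{v_n}=1$. Then $\ell_\pm v_n\to0$, $(v_n,Q)\to0$ and
$\limsup(\LL v_n,v_n)\le0$. Along a subsequence, $v_n\rightharpoonup v$ in $H$
and, since $Q$ decays, $(Qv_n,v_n)\to(Qv,v)$. Hence $v$ satisfies the
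hypotheses of \eqref{positive} and $(v,Q')=0$, so $v=0$. This contradicts
$\min\{1,c\}\le(\LL v_n,v_n)+2(Qv_n,v_n)$.

(iii) Let $\partial_x\LL v=\lambda v$ with $\operatorname{Re}\lambda>0$ and
$v\in L^2$ complex valued. Each Fourier mode of $v$ in $y$ solves the same
equation, which is then an ordinary differential equation in $x$, and so lies
in $H^\infty$. We may therefore assume $v\in H^\infty$. Since $\partial_x\LL$
preserves $X_+$ and $Y\cap H^\infty$, we may subtract the $X_+$ component and
assume $\ell_+v=0$. It remains to show that $v=0$. By \eqref{l-id},
$\ell_-v=0$ and $(v,Q)=0$. Moreover
\[
(\operatorname{Re}\lambda)(\LL v,\bar v)
=\operatorname{Re}(\partial_x\LL v,\LL\bar v)=0.
\]
So the values of the form at $\operatorname{Re}v$ and $\operatorname{Im}v$ add
up to zero. By \eqref{positive} neither is negative, so both vanish and
$v\in\mathbb CQ'$. Then $\lambda v=\partial_x\LL v=0$.
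\end{proof}

We now extend $\ell_\pm$ to translation invariant coordinates on a tube.

\begin{lemma}\label{lem-energy}
There are $\varepsilon_*,C_*>0$ and smooth maps
$\Lambda_\pm:N(\varepsilon_*)\to\R^m$ with
\[
\Lambda_\pm\circ\tau_q=\Lambda_\pm,\qquad D\Lambda_\pm(Q)=\ell_\pm,\qquad
|\Lambda_\pm(u)|\le C_*d(u).
\]
If $u_0,u\in N(\varepsilon_*)$ have the same mass and the same energy, then
\begin{equation}\label{energy}
d(u)\le C_*\bigl(d(u_0)+|\Lambda_+(u)|+|\Lambda_-(u)|\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The function $(u,q)\mapsto(u,\tau_qQ')$ is smooth on $H\times\R$. At $(Q,0)$
it vanishes and its $q$-derivative is $(Q',Q')>0$. The implicit function
theorem gives, for $u$ near $Q$, a unique small zero $q=\rho(u)$, smooth in
$u$. If $u$ and $\tau_qu$ are both close to $Q$, then $\tau_qQ$ is close to
$Q$. So $q$ is small, and $\rho(\tau_qu)=\rho(u)+q$ by uniqueness. This
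identity extends $\rho$ smoothly to a tube $N(\varepsilon_*)$. The function
$v=\tau_{-\rho(u)}u-Q$ does not change when $u$ is translated. Since
$|\rho(u)|\lesssim\norm{u-Q}$ near $Q$, it satisfies
\[
(v,Q')=0,\qquad d(u)\le\norm v=\norm{u-\tau_{\rho(u)}Q}\lesssim d(u).
\]
Set
\[
\Lambda_\pm(u)=\ell_\pm v=\bigl((u,\tau_{\rho(u)}\LL F_j^\mp)\bigr)_{j=1}^m.
\]
The last expression is smooth in $u$, because the translation acts on
functions in $H^\infty$. As $(Q,\tau_q\LL F_j^\mp)=0$ for all $q$, its
derivative at $Q$ is $\ell_\pm$.

Let $v_0$ correspond to $u_0$ as $v$ does to $u$. With $I=E+\frac c2M$,
\[
I(u)=I(Q)+\frac12(\LL v,v)-\frac13\int v^3,\qquad M(u)=M(Q)+2(v,Q)+(v,v).
\]
Comparison with the same identities for $u_0$ gives
$|(\LL v,v)|\lesssim\norm{v_0}^2+\norm v^3$ and
$|(v,Q)|\lesssim\norm{v_0}+\norm v^2$. By \eqref{coercive},
\[
\norm v^2\lesssim\norm{v_0}^2+|\Lambda_+(u)|^2+|\Lambda_-(u)|^2+\norm v^3.
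\]
After decreasing $\varepsilon_*$ we absorb the last term and obtain
\eqref{energy}.
\end{proof}

\section{The time-$T$ map}

We use the following result of Molinet and Pilod.

\begin{proposition}[{\cite[Theorems 1.2 and 1.3]{MP}}]\label{prop-MP}
Equation \eqref{ZK} generates a flow $U(t)$, $t\in\R$, on $H$, which commutes
with translations and conserves $M$ and $E$. For every $T>0$, the map
$u\mapsto U(\cdot)u$ is smooth from $H$ to $C([-T,T];H)$.
\end{proposition}

The normalization in \cite{MP} corresponds to the unknown $2L^2u(L^3t,Lx,Ly)$.
Smoothness is stated there on a time interval depending on the $H^1$ norm. It
extends to $[-T,T]$ by iteration and the symmetry $(t,x)\mapsto(-t,-x)$.

Put $\Phi_t=\tau_{-ct}U(t)$. This flow also has the properties listed in
Proposition \ref{prop-MP}. It fixes $Q$, and $d(\Phi_tu)=d(U(t)u)$. Let
$A_t=D\Phi_t(Q)$.

\begin{lemma}\label{lem-linear}
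We have $\ell_\pm A_t=e^{\pm t\Gamma}\ell_\pm$. Moreover,
$\norm{A_th}\lesssim(1+t)\norm h$ for $h\in Y$ and $t\ge0$.
\end{lemma}

\begin{proof}
The orbits of $\Phi_t$ solve $u_t=\partial_x(-\Delta u+cu-u^2)$ in $H^{-2}$.
Differentiating the time-integrated equation with respect to the data, we see
that $h(t)=A_th$ solves $h_t=\partial_x\LL h$ in $H^{-2}$. So \eqref{l-id}
gives the first claim and shows that $(h(t),Q)$ is constant. Also
$(\LL h(t),h(t))$ is constant, as one sees from the terms of order $s^2$ in
\[
I(Q+sh)=I\bigl(\Phi_t(Q+sh)\bigr)=I\bigl(Q+sh(t)+o(s)\bigr).
\]
Now let $h\in Y$ and $t\ge0$, so that $\ell_+h(t)=0$ and
$|\ell_-h(t)|\le|\ell_-h|$. Write $h(t)=v(t)+\mu(t)Q'$ with $(v(t),Q')=0$. The
right side of \eqref{coercive} takes the same value at $v(t)$ and at $h(t)$.
Hence $\norm{v(t)}\lesssim\norm h$. Finally,
$(Q',Q')\dot\mu=-(v,\LL Q'')$ gives $|\mu(t)|\lesssim(1+t)\norm h$.
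\end{proof}

By Lemmas \ref{lem-split}(i) and \ref{lem-linear}, there is $C_0>0$ such that
\[
\norm{A_th}\le C_0(1+t)\norm h+C(t)|\ell_+h|\qquad(h\in H,\ t\ge0),
\]
with $C(t)<\infty$. Fix $T>0$ so large that
\[
\min_je^{\lambda_jT}\ge3\sigma,\qquad\text{where }\sigma=C_0(1+T)+3,
\]
and write $\Phi=\Phi_T$, $A=A_T$, $B=e^{T\Gamma}$. Next multiply all the
$F_j^\pm$ by one large number. This multiplies $\ell_\pm$ and $\Lambda_\pm$ by
that number and changes only the constants in Section 2. We may thus assume
\begin{equation}\label{linear}
\norm{Ah}\le(\sigma-3)\norm h+|\ell_+h|\quad(h\in H),\qquad
|\ell_+z|\ge4\norm z\quad(z\in X_+).
\end{equation}

Since the flow is Lipschitz near $Q$ and commutes with translations,
\begin{equation}\label{short}
d(\Phi_tu)\lesssim d(u)\qquad\text{for $0\le t\le T$ and small $d(u)$.}
\end{equation}
The remainders
\[
R_\pm=\Lambda_\pm\circ\Phi-B^{\pm1}\Lambda_\pm
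\]
are therefore defined, smooth and translation invariant on a small tube. They
vanish at $Q$, and $DR_\pm(Q)=\ell_\pm A-B^{\pm1}\ell_\pm=0$. Taylor's formula
at $Q$ gives
\begin{equation}\label{remainder}
|R_\pm(u)|\lesssim d(u)^2\qquad\text{for small $d(u)$.}
\end{equation}

For $u,u'\in N(\varepsilon_*)$ put
$\alpha(u,u')=|\Lambda_+(u)-\Lambda_+(u')|$. We call the pair $(u,u')$
\emph{steep} if $\norm{u-u'}\le\alpha(u,u')$. The next lemma is the cone
estimate.

\begin{lemma}\label{lem-cone}
There are $0<\varepsilon_1<\eta$ such that $N(\varepsilon_1)$ and
$\Phi N(\varepsilon_1)$ lie in $N(\varepsilon_*)$ and the following hold for
$u,u'\in N(\varepsilon_1)$.
\begin{enumerate}
\item If $(u,u')$ is steep, then so is $(\Phi u,\Phi u')$, and
$\alpha(\Phi u,\Phi u')\ge2\sigma\alpha(u,u')$.
\item If $(u,u')$ is not steep and $\norm{u-u'}\le\eta$, then
$\norm{\Phi u-\Phi u'}\le\sigma\norm{u-u'}$.
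\item Suppose $\norm{u-Q},\norm{u'-Q}<\varepsilon_1$ and $u-u'=w+z$, where
$w\in Y$, $z\in X_+$ and $\norm w\le\norm z$. Then $(u,u')$ is steep.
\end{enumerate}
\end{lemma}

\begin{proof}
The maps $\Phi-A$, $\Lambda_+-\ell_+$ and $R_+$ have derivative zero at $Q$.
Choose $\eta$ so that they are defined and $1$-Lipschitz on the ball
$\mathcal B=\{u:\norm{u-Q}<2\eta\}$. Let $u,u'\in\mathcal B$, $h=u-u'$ and
$\alpha=\alpha(u,u')$. Then $\bigl|\alpha-|\ell_+h|\bigr|\le\norm h$. By
\eqref{linear} and the choice of $T$,
\begin{equation}\label{two-point}
\norm{\Phi u-\Phi u'}\le(\sigma-1)\norm h+\alpha,\qquad
\alpha(\Phi u,\Phi u')\ge3\sigma\alpha-\norm h.
\end{equation}
No term in \eqref{two-point} changes when the same translation is applied to
$u$ and $u'$. So \eqref{two-point} holds whenever $u\in N(\eta)$ and
$\norm h\le\eta$.

Choose $\varepsilon_1<\eta$ so small that the stated inclusions hold and
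$|\Lambda_+|\le\eta/2$ on $N(\varepsilon_1)$. A steep pair in
$N(\varepsilon_1)$ then satisfies $\norm h\le\alpha\le\eta$, so
\eqref{two-point} applies and gives
\[
\norm{\Phi u-\Phi u'}\le\sigma\alpha\le2\sigma\alpha\le\alpha(\Phi u,\Phi u').
\]
This is (i). Statement (ii) follows from the first inequality in
\eqref{two-point}. In (iii) we have $u,u'\in\mathcal B$ and
$\norm h\le2\norm z$, so
$\alpha\ge|\ell_+z|-\norm h\ge4\norm z-\norm h\ge\norm h$.
\end{proof}

\section{Construction of the center stable manifold}

We first find a solution that stays near $S(c)$ above each small $w\in Y$.

\begin{lemma}\label{lem-exist}
There is $C_1>0$ such that for every sufficiently small $w\in Y$ there is
$z\in X_+$ with
\[
\norm z\le\norm w,\qquad\sup_{t\ge0}d\bigl(U(t)(Q+w+z)\bigr)\le C_1\norm w.
\]
\end{lemma}

\begin{proof}
We may assume $r=\norm w>0$. Put $K=2C_*(1+C_*)+2$. Take a continuous
$\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.
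For small $r$, the function $\tilde R(u)=\chi\bigl(d(u)/(Kr)\bigr)R_+(u)$,
extended by zero, is continuous on $H$. By \eqref{remainder} it is uniformly
$O(r^2)$. Since $\norm{B^{-1}}\le1/2$, the Lyapunov--Perron series
\[
\Psi(u)=\Lambda_+(u)+\sum_{k=0}^\infty B^{-k-1}\tilde R(\Phi^ku)
\]
defines a continuous map on $N(\varepsilon_*)$, with
$\Psi=\Lambda_++O(r^2)$ uniformly. Shifting the index gives
\begin{equation}\label{conj}
\Psi(\Phi u)-B\Psi(u)=R_+(u)-\tilde R(u)=0\qquad\text{if }d(u)\le Kr.
\end{equation}

For $z\in X_+$ with $\norm z\le r$, Taylor's formula gives
$\Psi(Q+w+z)=\ell_+z+O(r^2)$. So for small $r$ the continuous map
\[
z\longmapsto z-(\ell_+|_{X_+})^{-1}\Psi(Q+w+z)
\]
sends the closed ball of radius $r$ in $X_+$ into itself. By Brouwer's theorem
it has a fixed point $z$. Then $u_0=Q+w+z$ satisfies $\Psi(u_0)=0$ and
$d(u_0)\le2r\le Kr$.

Let $u_n=\Phi^nu_0$. We show by induction that $d(u_n)\le Kr$. Suppose that
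this holds for $u_0,\dots,u_{n-1}$. Then $u_n\in N(\varepsilon_*)$ by
\eqref{short}. By \eqref{conj}, $\Psi(u_n)=0$, so $\Lambda_+(u_n)=O(r^2)$. By
\eqref{remainder},
\[
|\Lambda_-(u_n)|
=\Bigl|B^{-n}\Lambda_-(u_0)+\sum_{k=0}^{n-1}B^{k+1-n}R_-(u_k)\Bigr|
\le2C_*r+O(r^2).
\]
The constants in $O(r^2)$ do not depend on $n$. Since $u_n$ and $u_0$ have the
same mass and energy, \eqref{energy} yields
\[
d(u_n)\le2C_*(1+C_*)r+O(r^2)\le Kr
\]
for small $r$. This closes the induction, and \eqref{short} covers the times
between consecutive multiples of $T$.
\end{proof}

Define the trapped set
\[
W=\{u\in H:U(t)u\in N(\varepsilon_1)\text{ for all }t\ge0\}.
\]
It contains $S(c)$ and is mapped into itself by translations and by $U(t)$,
$t\ge0$. Hence $\Phi W\subset W$. We observe that
\begin{equation}\label{flat}
\text{no two distinct points of $W$ form a steep pair.}
\end{equation}
Indeed, for such a pair Lemma \ref{lem-cone}(i) would give
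$\alpha(\Phi^nu,\Phi^nu')\ge(2\sigma)^n\norm{u-u'}$ for all $n$, whereas
$\Lambda_+$ is bounded on $N(\varepsilon_1)$.

\begin{proposition}\label{prop-graph}
Let $r_0>0$ be small, and put
\[
Y_0=\{w\in Y:\norm w<r_0\},\qquad
\mathcal O=\{Q+w+z:w\in Y_0,\ z\in X_+,\ \norm z<r_0\}.
\]
There is a $1$-Lipschitz map $g:Y_0\to X_+$ with $g(0)=0$ such that
\[
W\cap\mathcal O=\{Q+w+g(w):w\in Y_0\}.
\]
Moreover, there is $C_2\ge1$ such that
\begin{equation}\label{stable}
\sup_{t\ge0}d(U(t)u)\le C_2\norm{u-Q}\qquad(u\in W\cap\mathcal O).
\end{equation}
\end{proposition}

\begin{proof}
Take $r_0$ so small that Lemma \ref{lem-exist} applies on $Y_0$ and
$(C_1+2)r_0<\varepsilon_1$. For each $w\in Y_0$ that lemma gives a point
$Q+w+z\in W\cap\mathcal O$. By \eqref{flat} and Lemma \ref{lem-cone}(iii), any
two points $Q+w+z$ and $Q+w'+z'$ of $W\cap\mathcal O$ satisfy
$\norm{z-z'}\le\norm{w-w'}$. So $z=g(w)$ is unique and $g$ is $1$-Lipschitz.
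In particular, every point of $W\cap\mathcal O$ is one of those found in Lemma
\ref{lem-exist}. This gives $g(0)=0$ and, since $\norm w\lesssim\norm{u-Q}$,
also \eqref{stable}.
\end{proof}

\section{Smoothness of the center stable manifold}

In $n$ steps, steep pairs separate by a factor of at least $(2\sigma)^n$,
while nearby points of $W$ separate by a factor of at most $\sigma^n$. This
determines the slope of $g$ near a given point up to an error of order
$2^{-n}$.

\begin{proposition}\label{prop-C1}
The map $g$ is of class $C^1$ in the Fr\'echet sense, and $Dg(0)=0$.
\end{proposition}

\begin{proof}
Fix $w_*\in Y_0$ and $n\ge1$. Put $u_*=Q+w_*+g(w_*)$. All iterates of $u_*$
lie in the open set $N(\varepsilon_1)$, so $\Lambda_+\circ\Phi^n$ is smooth
near $u_*$. Let $J_n:H\to\R^m$ be its derivative at $u_*$.

Let $z\in X_+$. For small $s$, the pair $(u_*+sz,u_*)$ is steep by Lemma
\ref{lem-cone}(iii), and its first $n$ iterates stay in $N(\varepsilon_1)$.
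Apply Lemma \ref{lem-cone}(i) $n$ times, divide by $|s|$ and let $s\to0$. We
obtain
\begin{equation}\label{expand}
|J_nz|\ge(2\sigma)^n\norm z\qquad(z\in X_+).
\end{equation}
Since $\dim X_+=m$, the restriction $J_n|_{X_+}$ is invertible. Define the
bounded linear map $G_n=-(J_n|_{X_+})^{-1}J_n|_Y:Y\to X_+$.

Now let $u=Q+w+g(w)$ and $u'=Q+w'+g(w')$, where $w\ne w'$ lie in an open
neighborhood $O_n\subset Y_0$ of $w_*$. If $O_n$ is small enough, then
$\norm{\Phi^ku-\Phi^ku'}\le\eta$ for $0\le k\le n$ and, by the mean value
inequality,
\[
|\Lambda_+(\Phi^nu)-\Lambda_+(\Phi^nu')-J_n(u-u')|\le\norm{u-u'}.
\]
The points $\Phi^ku$ and $\Phi^ku'$ are distinct and lie in $W$, so by
\eqref{flat} they never form a steep pair. Lemma \ref{lem-cone}(ii) gives
\[
\alpha(\Phi^nu,\Phi^nu')\le\norm{\Phi^nu-\Phi^nu'}\le\sigma^n\norm{u-u'}.
\]
Hence $|J_n(u-u')|\le2\sigma^n\norm{u-u'}\le4\sigma^n\norm{w-w'}$. By the
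definition of $G_n$,
\[
J_n(u-u')=J_n\bigl(g(w)-g(w')-G_n(w-w')\bigr),
\]
and so \eqref{expand} implies
\begin{equation}\label{slope}
\norm{g(w)-g(w')-G_n(w-w')}\le2^{2-n}\norm{w-w'}\qquad(w,w'\in O_n).
\end{equation}

Using \eqref{slope} on $O_n\cap O_k$, we get
$\norm{G_n-G_k}\le2^{2-n}+2^{2-k}$. Thus $G_n$ converges in operator norm, and
\eqref{slope} with $w'=w_*$ shows that the limit is the Fr\'echet derivative
of $g$ at $w_*$. As $w_*$ was arbitrary, $g$ is differentiable on $Y_0$. Now
\eqref{slope} gives $\norm{Dg(w)-G_n}\le2^{2-n}$ for $w\in O_n$, and hence
$\norm{Dg(w)-Dg(w_*)}\le2^{3-n}$ there. So $Dg$ is continuous at $w_*$.

If $w_*=0$, then $J_n=\ell_+A^n=B^n\ell_+$ vanishes on $Y$. So $G_n=0$ for all
$n$, and $Dg(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Choose $\varepsilon_2\in(0,\varepsilon_1)$ such that $\mathcal O$ contains the
ball of radius $\varepsilon_2$ about $Q$. Translations are linear isometries
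preserving $W$, and each point of $N(\varepsilon_2)$ has a translate in that
ball. By Propositions \ref{prop-graph} and \ref{prop-C1}, the set
$W\cap N(\varepsilon_2)$ is therefore an embedded $C^1$ submanifold of $H$ of
codimension $m$, with tangent space $Y$ at $Q$. Applying \eqref{stable} to
translates, we also have
\begin{equation}\label{stable2}
\sup_{t\ge0}d(U(t)u)\le C_2d(u)\qquad(u\in W\cap N(\varepsilon_2)).
\end{equation}
Put $\varepsilon_0=\varepsilon_2/C_2$ and
\[
\Mcs=\bigcup_{t\ge0}U(t)\bigl(W\cap N(\varepsilon_0)\bigr).
\]
Then $S(c)\subset\Mcs\subset W\cap N(\varepsilon_2)$ by \eqref{stable2}.

The set $\Mcs$ is relatively open in $W$. To see this, let $u=U(t)u_0$ with
$t\ge0$ and $u_0\in W\cap N(\varepsilon_0)$, and let $u'\in W$ be close to
$u$. By continuity of the flow, $u_0'=U(-t)u'$ lies in $N(\varepsilon_0)$, and
$U(s)u_0'\in N(\varepsilon_1)$ for $0\le s\le t$. The latter also holds for
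$s\ge t$, because $u'\in W$. So $u_0'\in W\cap N(\varepsilon_0)$ and
$u'\in\Mcs$.

Consequently $\Mcs$ is an embedded $C^1$ submanifold of codimension $m=2n_0$,
with tangent space $Y$ at $Q$. Together with Lemma \ref{lem-split}, this
proves (i) and (iii). Property (ii) holds by the definition of $\Mcs$, and
(iv) follows from \eqref{stable2} and (ii). Finally, a point of
$N(\varepsilon_0)\setminus\Mcs$ does not belong to $W$. Its solution therefore
leaves $N(\varepsilon_1)\supset N(\varepsilon_0)$ at a positive time, which is
(v).
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BJ} P. W. Bates and C. K. R. T. Jones, Invariant manifolds for
semilinear partial differential equations, Dynamics Reported 2 (1989), 1--38.

\bibitem{BLZ} P. W. Bates, K. Lu and C. Zeng, Existence and persistence of
invariant manifolds for semiflows in Banach space, Mem. Amer. Math. Soc. 135
(1998), no.~645.

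\bibitem{Be} T. B. Benjamin, The stability of solitary waves, Proc. Roy. Soc.
London Ser. A 328 (1972), 153--183.

\bibitem{CZ} M. J. Capi\'nski and P. Zgliczy\'nski, Geometric proof for
normally hyperbolic invariant manifolds, J. Differential Equations 259 (2015);
arXiv:1503.03323.

\bibitem{CHT} X.-Y. Chen, J. K. Hale and B. Tan, Invariant foliations for
$C^1$ semigroups in Banach spaces, J. Differential Equations 139 (1997),
283--318.

\bibitem{CMM} R. C\^ote, Y. Martel and F. Merle, Construction of multi-soliton
solutions for the $L^2$-supercritical gKdV and NLS equations, Rev. Mat.
Iberoam. 27 (2011), 273--302.

\bibitem{JLZ} J. Jin, Z. Lin and C. Zeng, Dynamics near the solitary waves of
the supercritical gKDV equations, J. Differential Equations 267 (2019);
arXiv:1804.07664.

\bibitem{KMM} M. Kowalczyk, Y. Martel and C. Mu\~noz, Soliton dynamics for the
1D NLKG equation with symmetry and in the absence of internal modes, J. Eur.
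Math. Soc. 24 (2022); arXiv:1903.12460.

\bibitem{KNS} J. Krieger, K. Nakanishi and W. Schlag, Center-stable manifold
of the ground state in the energy space for the critical wave equation, Math.
Ann. 361 (2015), 1--50.

\bibitem{LZ} Z. Lin and C. Zeng, Instability, index theorem, and exponential
trichotomy for linear Hamiltonian PDEs, Mem. Amer. Math. Soc. 275 (2022),
no.~1347.

\bibitem{LPS} F. Linares, A. Pastor and J.-C. Saut, Well-posedness for the ZK
equation in a cylinder and on the background of a KdV soliton, Comm. Partial
Differential Equations 35 (2010), 1674--1689.

\bibitem{Mc} R. McGehee, The stable manifold theorem via an isolating block,
in: Symposium on Ordinary Differential Equations, Lecture Notes in Math. 312,
Springer, 1973, 135--144.

\bibitem{MP} L. Molinet and D. Pilod, Bilinear Strichartz estimates for the
Zakharov--Kuznetsov equation and applications, Ann. Inst. H. Poincar\'e Anal.
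Non Lin\'eaire 32 (2015), 347--371; arXiv:1302.2933.

\bibitem{NS} K. Nakanishi and W. Schlag, Invariant manifolds around soliton
manifolds for the nonlinear Klein--Gordon equation, SIAM J. Math. Anal. 44
(2012), 1175--1210.

\bibitem{RT} F. Rousset and N. Tzvetkov, Transverse nonlinear instability of
solitary waves for some Hamiltonian PDE's, J. Math. Pures Appl. 90 (2008),
550--590.

\bibitem{S} W. Schlag, Stable manifolds for an orbitally unstable nonlinear
Schr\"odinger equation, Ann. of Math. 169 (2009), 139--227.

\bibitem{SS} M. Stanislavova and A. Stefanov, On the spectral problem
$\mathcal Lu=\lambda u'$ and applications, Comm. Math. Phys. 343 (2016),
361--391.

\bibitem{Y1} Y. Yamazaki, Stability for line solitary waves of
Zakharov--Kuznetsov equation, J. Differential Equations 262 (2017),
4336--4389.

\bibitem{Y2} Y. Yamazaki, Center stable manifolds around line solitary waves
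of the Zakharov--Kuznetsov equation, J. Dynam. Differential Equations 36
(2024), 871--914; arXiv:1808.07315.

\bibitem{Y3} Y. Yamazaki, Center stable manifolds around line solitary waves
of the Zakharov--Kuznetsov equation with critical speed, arXiv:2004.10088.

\bibitem{ZK} V. E. Zakharov and E. A. Kuznetsov, On three-dimensional
solitons, Sov. Phys. JETP 39 (1974), 285--286.

\end{thebibliography}

\end{document}
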